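# On the Long-Time Behaviour of Finite Age and Trait Structured Populations: the Motion of the Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stochastic population structured by age and trait, with logistic competition, size of order $K$ and a fixed mutation probability. We assume that its deterministic limit has singular stationary measures, which then form a simplex. We prove that the population selects the extreme points of this simplex and jumps between them on a polynomial time scale, following an explicit Markov process. The jump rates are given by a fixation formula of Kimura type, although mutations are not rare. We deduce the limit of the law of the population conditioned on survival, uniformly in the initial state.

## 1. Preliminaries and Main Results

### 1.1 Introduction

We want to know in which states a large but finite structured population spends its life. An individual has a trait $x\in\mathcal S\subset\mathbb R^d$ and an age $a\ge0$. The population is represented by
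$$Z_t=Z^K_t=\frac1K\sum_i\delta_{(x_i,a_i(t))},\qquad N_t=\langle Z_t,1\rangle .$$
An individual reproduces at rate $B(x,a)$ and dies at rate $D(x,a)+cN_t$. Its child keeps the trait $x$ with probability $1-p$, and otherwise receives a trait with density $k(x,a,\cdot)$. Put $\mathcal L=\mathcal L^0+\mathcal M$, where
$$\mathcal L^0f=\partial_af-Df+(1-p)Bf(x,0),\qquad \mathcal Mf=pB\int_{\mathcal S}f(y,0)k(x,a,y)\,dy .$$
Tran [24] proved that, on bounded time intervals, $Z^K$ converges to the solution of
$$\frac{d}{dt}\langle n_t,f\rangle=\langle n_t,\mathcal Lf\rangle-c\langle n_t,1\rangle\langle n_t,f\rangle.\tag{1.1}$$

Roget [22] constructed stationary measures of (1.1), proved global stability when they have a continuous density, and left the singular case open. In that case a positive fraction of the population, the *condensate*, sits on a Lebesgue-null set $\Sigma$ of optimal traits. When $\Sigma$ has several points, there is a continuum of equilibria. Simulations of the equation without age by Bonnefon, Coville and Legendre [4] suggest that the equilibrium reached then depends on the initial datum.

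We determine what the finite population does in the singular case. The relevant time scale $T_K$ is polynomial; it is of order $K^{d/2}$ for non-degenerate optima. On this scale the condensate is a single clone, whose growth rate is within $O(1/K)$ of the optimum. From time to time it is replaced by another clone, possibly located at a distant point of $\Sigma$. These substitutions converge to an explicit ergodic Markov process. Its invariant law gives the probability of each equilibrium, whatever the initial state. No parameter other than $K$ is rescaled, so mutants are born at a rate of order $K$.

The main difficulty is the absence of a spectral gap. The condensate is surrounded by a cloud of mutants whose relaxation times fill all the scales between $1$ and $K$. This cloud has to be controlled for a time $T_K\gg K$, precisely enough to compute probabilities of order $1/K$. We work with ratios of reproductive values, in which the competition cancels to first order, and we treat the cloud one dyadic scale at a time.

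The results are stated in Section 1.3. Section 2 concerns the linear dynamics and Section 3 the stochastic dynamics. The theorems are proved in Section 4, and earlier work is discussed in Section 5.

**Notations.** Measures carry the weak topology and the bounded Lipschitz norm $\|\cdot\|$. The Lebesgue measure of $I$ is $|I|$. The letters $C,\kappa$ denote positive constants independent of $K$ and of the initial state. A constant is *absolute* if it depends only on the model. We write $f\asymp g$ if $f/g$ lies between two positive absolute constants. The *drift* of a process is the time derivative of its compensator. A *clone* is the set of individuals sharing one trait.

### 1.2 Preliminaries

**Assumptions 1.1.**

* (A1) $\mathcal S$ is the closure of a bounded connected open set with Lipschitz boundary, $0<p<1$ and $c>0$.
* (A2) $B,D,k$ are non-negative, bounded and Lipschitz, and $\inf D>0$. For some $a_0,\epsilon_0>0$, we have $B(x,a)k(x,a,y)\ge\epsilon_0$ whenever $a\ge a_0$ and $|x-y|\le\epsilon_0$.
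* (A3) Equation (1.1) has a finite positive stationary measure $\bar n$ which is not absolutely continuous.

Thus mutations may be local, and young individuals may be sterile.

**Stationary measures.** For $\lambda\ge0$, set
$$R_\lambda(x,a)=e^{-\lambda a-\int_0^aD(x,a')da'},\quad r_\lambda(x)=(1-p)\int_0^\infty BR_\lambda\,da,\quad J_\lambda(x,y)=p\int_0^\infty BR_\lambda\,k(x,a,y)\,da .$$
Let $\lambda^*=c\langle\bar n,1\rangle$. We drop the index when $\lambda=\lambda^*$. Put $\Sigma=\{r=1\}$ and
$$\mathcal Jg(y)=\int_{\mathcal S}\frac{J(x,y)g(x)}{1-r(x)}\,dx,\qquad g_z=\sum_{n\ge0}\mathcal J^nJ(z,\cdot),$$
$$\bar n_z(dx,da)=\beta(z)\Big(\delta_z(dx)+\frac{g_z(x)}{1-r(x)}\,dx\Big)R(x,a)\,da\qquad(z\in\mathcal S),\tag{1.2}$$
where $\beta(z)$ is chosen so that $\bar n_z$ has mass $\lambda^*/c$.

**Lemma 1.2.** *Under Assumptions 1.1, $\max r=1$, $(1-r)^{-1}$ is integrable, and $\mathcal J$ has spectral radius less than $1$ on $C(\mathcal S)$. The function $(z,y)\mapsto g_z(y)$ is continuous and positive. The non-zero stationary measures of (1.1) are exactly the mixtures $\int\bar n_z\,\xi(dz)$, with $\xi$ a probability measure on $\Sigma$.*

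**Life-history parameters.** The clonal growth rate and the *lag* of a trait are
$$\lambda(x)=\inf\{\lambda\ge0:r_\lambda(x)\le1\},\qquad \ell(x)=\lambda^*-\lambda(x).$$
Since $-\partial_\lambda r_\lambda\asymp1$ on $[0,\lambda^*]$, the function $\ell$ is continuous and $\ell\asymp1-r$. In particular $\Sigma=\{\ell=0\}$ and $1/\ell$ is integrable.

Write $R^x(a)=R_{\lambda(x)}(x,a)$. The reproductive value $\phi$ and the demographic variance $V$ are
$$\phi(x,a)=\frac{\int_a^\infty B(x,a')R^x(a')\,da'}{\beta(x)R^x(a)\int_0^\infty a'B(x,a')R^x(a')\,da'},\qquad V(x)=\beta(x)\int_0^\infty\Gamma(x,a)R^x(a)\,da,$$
where $\Gamma=(1-p)B\phi(x,0)^2+(D+\lambda^*)\phi^2$. They are uniformly continuous, and $\phi\asymp V\asymp1$. A direct computation gives
$$\beta(x)\int_0^\infty\phi R^x\,da=1,\qquad\mathcal L^0\phi\le\lambda(x)\phi,\ \text{ with equality if }\lambda(x)>0.\tag{1.3}$$

**Assumption 1.3.** The function $v(\epsilon)=|\{\ell\le\epsilon\}|$ is regularly varying at $0$, with index $\alpha$. The uniform law on $\{\ell\le\epsilon\}$ converges, as $\epsilon\to0$, to a probability measure $\omega$ on $\Sigma$.

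We define $T_K=1/v(1/K)$. Since $1/\ell$ is integrable, $v(\epsilon)=o(\epsilon)$. Hence
$$\alpha\ge1,\qquad K=o(T_K),\qquad T_K=K^{\alpha+o(1)}.$$
Moreover, the image of $T_K\,dx$ under $x\mapsto(x,K\ell(x))$ converges vaguely to $\omega(dz)\,\alpha s^{\alpha-1}ds$.

**The substitution process.** Let $(X_t,S_t)$ be the pure jump Markov process on $\Sigma\times\mathbb R_+$ with jump kernel
$$q(z,s;dz',ds')=\beta(z)g_z(z')\;\phi(z',0)\,\Pi\;\omega(dz')\,\alpha s'^{\,\alpha-1}ds'.\tag{1.4}$$
Here, with $V=V(z)$ and $V'=V(z')$,
$$\Pi=\frac{\Delta}{V'\,(1-e^{-\Delta/\Lambda})},\qquad\Delta=2(s-s')+V-V',\qquad\Lambda=\frac{V-V'}{\log V-\log V'} .\tag{1.5}$$
These expressions are extended by continuity when $V=V'$ or $\Delta=0$.

**Lemma 1.4.** *The process $(X,S)$ does not explode and has a unique invariant probability $\pi$. From any starting point, its law at time $t$ is within $2e^{-\kappa t}$ of $\pi$ in total variation.*

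### 1.3 Main Results

The *weight* of a set $G$ of traits is $w_t(G)=\langle Z_t,\phi\mathbf 1_G\rangle$, and we write $w_t(x)=w_t(\{x\})$. By (1.3), the condensate of every equilibrium has weight $1$. The *leader* $\hat x_t$ is the trait of largest weight, ties being broken lexicographically. We follow the triple
$$\Theta_t=\big(Z_t,\;K\ell(\hat x_t),\;w_t(\hat x_t)\big),$$
defined arbitrarily after extinction.

**Definition 1.5.** A sequence of states is *pure with label* $(z,s)\in\Sigma\times\mathbb R_+$ if it converges to $\bar n_z$ and there are traits $x_K$ with $w(x_K)\to1$ and $K\ell(x_K)\to s$.

The trait marginal of $\phi\bar n_z$ is the sum of $\delta_z$ and an absolutely continuous measure. So in a pure sequence $x_K\to z$, the trait $x_K$ is eventually the leader, and the other traits of lag $O(1/K)$ have total weight $o(1)$. Purity therefore means that $\Theta\to(\bar n_z,s,1)$.

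**Theorem 1.6.** *Suppose that Assumptions 1.1 and 1.3 hold.*

*(i) If the initial states are pure with label $(z,s)$, then, in the sense of finite-dimensional distributions,*
$$(\Theta_{tT_K})_{t>0}\Longrightarrow(\bar n_{X_t},S_t,1)_{t>0},\tag{1.6}$$
*where $(X,S)$ has jump kernel (1.4) and starts from $(z,s)$.*

*(ii) Suppose only that the initial number of individuals tends to infinity. Then every subsequence has a further subsequence along which (1.6) holds, for a Markov process $(X_t,S_t)_{t>0}$ with jump kernel (1.4).*

The second theorem describes the whole remaining life of the population. It requires no upper bound on the time.

**Theorem 1.7.** *Suppose that Assumptions 1.1 and 1.3 hold. Take arbitrary non-empty initial populations, possibly random, and times $t_K$ with $t_K/T_K\to\infty$. Conditionally on $Z_{t_K}\ne0$, the finite-dimensional distributions of $(\Theta_{t_K+tT_K})_{t\ge0}$ converge to those of $(\bar n_{X_t},S_t,1)_{t\ge0}$, where $(X,S)$ is stationary. In particular,*
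$$\mathbb P\big(Z^K_{t_K}\in\cdot\mid Z^K_{t_K}\ne0\big)\longrightarrow\int\delta_{\bar n_z}\,\pi(dz,ds),$$
*and every sequence of quasi-stationary distributions of $Z^K$ converges to this same limit.*

**Remark 1.8.** If $\ell$ is $C^2$ and $\Sigma$ consists of non-degenerate interior minima of $\ell$, then Assumption 1.3 holds with $\alpha=d/2$ and $\omega\propto\sum_{z\in\Sigma}(\det\nabla^2\ell(z))^{-1/2}\delta_z$.

For a concrete example, let $d\ge3$. Fix a positive function $\lambda(x)$ with such maxima, a Lipschitz rate $B(x)>2\max\lambda$, and a kernel $k$ as in (A2). Put $D=(1-p)B-\lambda$ and $\lambda^*=\max\lambda$. Then $\mathcal J$ has norm $O(p)$, so (1.2) defines singular stationary measures when $p$ is small.

**Remark 1.9.** In (1.4), $K\beta(z)g_z(z')$ is the rate density at which the equilibrium $\bar n_z$ produces mutants at $z'$. It accounts for chains of mutations of any length. The quantity $\phi(z',0)\Pi/K$ plays the role of a fixation probability. When $s=s'$ we have $\Pi=V/V'$, so this factor favours life histories of low demographic variance.

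If $V$ is constant on $\Sigma$, then $\Pi$ is Kimura's formula. In that case $\pi$ is the product of the invariant law for the rates $\beta(z)g_z(z')\phi(z',0)\omega(dz')$ and the law proportional to $s^{\alpha-1}e^{-2s/V}ds$. This follows from detailed balance in the variable $s$.

## 2. The Linear Dynamics

*Proof of Lemma 1.2.* Consider a non-zero stationary measure, of mass $\lambda/c$. Integrating in age, as in [22, Section 3], shows that it equals $\mu(dx)R_\lambda(x,a)da$, where
$$(1-r_\lambda)\mu=g\,dx,\qquad g=\int J_\lambda(x,\cdot)\,\mu(dx).\tag{2.1}$$
Conversely, a solution of (2.1) with the right mass gives a stationary measure.

We have $\mu\ge g\,dx$, and $J_\lambda$ is bounded below near the diagonal. Since $\mathcal S$ is connected, $\mu$ has full support and the continuous function $g$ is positive. By (2.1), $r_\lambda<1$ almost everywhere, and the absolutely continuous part of $\mu$ has density $g/(1-r_\lambda)$. The singular part $\mu^s$ is carried by $\{r_\lambda=1\}$.

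Applied to $\bar n$, this gives $\max r=1$ and $(1-r)^{-1}\in L^1$. It also gives $g=g^s+\mathcal Jg$, where $g^s=\int J(x,\cdot)\mu^s(dx)\ne0$. By connectedness, some iterate of $\mathcal J$ maps any given non-zero, non-negative continuous function to a positive one. So $\mathcal J^ng^s\ge\kappa g$ for some $n$, and then $\mathcal J^{n+1}g\le(1-\kappa)g$. The claims on $\mathcal J$ and $g_z$ follow.

For any other stationary measure, $r_\lambda\le1$ forces $\lambda\ge\lambda^*$. If $\lambda>\lambda^*$, then $\mu^s=0$ and $g\le\mathcal Jg$, which is impossible. Hence $\lambda=\lambda^*$ and $g=\int g_z\,\mu^s(dz)$. This describes the mixtures of the $\bar n_z$, $z\in\Sigma$. ∎

Let $P_t$ and $P^0_t$ be the positive semigroups on bounded measurable functions associated with $\mathcal L-\lambda^*$ and $\mathcal L^0-\lambda^*$. They are defined by integration along the characteristics. They preserve Lipschitz continuity in $a$, and in $(x,a)$, uniformly on bounded time intervals.

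**Lemma 2.1.**

*(i) $P_t1$ is bounded uniformly in $t$. As $t\to\infty$, it tends to $0$ uniformly on $\{\ell\ge\ell_1\}\times\mathbb R_+$, for each $\ell_1>0$.*

*(ii) For bounded $f$, $P_tf(z,a)\to\phi(z,a)\langle\bar n_z,f\rangle$ uniformly on $\Sigma\times\mathbb R_+$.*

*(iii) For $0<\epsilon\le1$, the function $f_\epsilon=\epsilon\int_0^\infty e^{-\epsilon t}P_t1\,dt$ satisfies*
$$(\mathcal L-\lambda^*)f_\epsilon=\epsilon(f_\epsilon-1),\qquad f_\epsilon\asymp\frac{\epsilon}{\epsilon+\ell}.$$

*(iv) If $f\ge0$, and $f\ge1$ on $O\times[a_0+1,\infty)$ for a non-empty open $O\subset\mathcal S$, then $\inf P_tf>0$ for all large $t$.*

*Proof.* By (1.3), $P_t^01\le Ce^{-\ell t}$. Summing over clonal generations gives
$$\int_0^\infty P_t^0f(x,0)\,dt=\frac1{1-r(x)}\int_0^\infty fR\,da\qquad(x\notin\Sigma).$$
Summing next over the number of mutations gives, for $g\in C(\mathcal S)$,
$$\int_0^\infty\!\!\int_{\mathcal S}g(y)P_tf(y,0)\,dy\,dt=\iint\frac{\sum_n\mathcal J^ng(x)}{1-r(x)}\,f(x,a)R(x,a)\,dx\,da.\tag{2.2}$$
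Taking $f=g=1$ shows that $m(t)=\|\mathcal MP_t1\|_\infty$ is integrable. Duhamel's formula
$$P_tf=P^0_tf+\int_0^tP^0_{t-t'}\mathcal MP_{t'}f\,dt'\tag{2.3}$$
then yields
$$P_t1\le Ce^{-\ell t}+C\int_0^te^{-\ell(t-t')}m(t')\,dt'.$$
This proves (i) and the upper bound in (iii). For the lower bound, use $P_t1\ge\kappa e^{-\ell t}$ where $\lambda(x)>0$, and $P_t1\ge e^{-Ct}$ elsewhere. The identity in (iii) is the resolvent equation.

For $z\in\Sigma$, the map $f\mapsto P_t^0(\phi f)/\phi$ is the semigroup of an age which grows at unit speed and is reset to $0$ at rate $(1-p)B\phi(z,0)/\phi$. This rate is bounded, and it is bounded below for $a\ge a_0$. So the law at time $a_0+2$ dominates a fixed multiple of the Lebesgue measure on $[0,1]$. The invariant law is $\beta(z)\phi R\,da$. By Doeblin's theorem,
$$\Big|P^0_tf(z,a)-\phi(z,a)\beta(z)\int_0^\infty f(z,a')R(z,a')\,da'\Big|\le Ce^{-\kappa t}\|f\|_\infty .$$
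Inserting this in (2.3), and using (2.2) with $g=J(z,\cdot)$, we get (ii).

Finally, by (A2) and compactness, a bounded number of mutations leads from any trait to $O$, with a probability bounded below. This gives (iv). ∎

## 3. The Stochastic Dynamics

Assumptions 1.1 and 1.3 are in force from now on. The drift of $\langle Z_t,f\rangle$ is $\langle Z_t,(\mathcal L-cN_t)f\rangle$. Mutants with trait in $dy$ are born at rate $Kb_t(y)dy$, where
$$b_t(y)=p\,\langle Z_t,Bk(\cdot,\cdot,y)\rangle .$$
Almost surely, each mutant founds a new clone. At the equilibrium $\bar n_z$, this function equals $\beta(z)g_z$. We set
$$C_0=4\|B\|_\infty/c,\qquad E_A=\{\ell\le A/K\}.$$

### 3.1 Persistence and Ratios of Weights

**Lemma 3.1.** *Fix $L,\eta>0$. Let $f$ be bounded and Lipschitz in $a$; it may depend on $K$, provided both bounds are uniform. The following holds with probability tending to $1$, uniformly in the initial state. For all $t\le t'\le\min(t+L,K^{\alpha+1})$, up to the first time $N$ exceeds $C_0$,*
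$$\Big|\langle Z_{t'}-Z_t,f\rangle-\int_t^{t'}\langle Z,(\mathcal L-cN)f\rangle\Big|\le\eta,\tag{3.1}$$
$$\Big|\langle Z_{t'},f\rangle-e^{\int_t^{t'}(\lambda^*-cN)}\langle Z_t,P_{t'-t}f\rangle\Big|\le\eta.\tag{3.2}$$

*Proof.* For fixed $t,t'$, both quantities are martingale increments, up to a bounded factor. For (3.2), the martingale is
$$\sigma\mapsto e^{\int_t^\sigma(cN-\lambda^*)}\langle Z_\sigma,P_{t'-\sigma}f\rangle .$$
The jumps are $O(1/K)$ and occur at rate $O(K)$. By the exponential martingale inequality, a deviation of fixed size has probability at most $2e^{-\kappa K}$.

We take a union bound over a time grid of small fixed mesh $h$. Except with exponentially small probability, each cell of the grid contains at most $ChK$ events. Both quantities then vary by $O(h)$ within a cell. ∎

We use (3.1) as a *barrier*. If the drift of $\langle Z,f\rangle$ is bounded below by a positive constant on a fixed interval of values, then $\langle Z,f\rangle$ cannot cross this interval downwards. Nor can it stay in the interval for more than a bounded time.

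Put $\mathcal U_0=\{\lambda^*/4c\le N\le C_0/2\}$, and let $\zeta$ be the hitting time of $\mathcal U_0\cup\{0\}$.

**Lemma 3.2.**

*(i) From any state, $\mathbb E\zeta\le CK$ and $\mathbb P(Z_\zeta=0)\le e^{-\kappa KN_0}$.*

*(ii) There are absolute constants $L_0,\kappa_0>0$ such that, with*
$$\mathcal U=\{N\le C_0,\ \inf_yb(y)\ge\kappa_0\},$$
*the probability that $Z_t\in\mathcal U$ for all $t\in[L_0,K^{\alpha+1}]$ tends to $1$, uniformly over initial states in $\mathcal U_0$. For a pure sequence of initial states, $L_0$ may be replaced by $0$.*

*Proof.* Let $f_0=P_t(\phi\mathbf 1_{\{\ell\le\lambda^*/2\}})$, with $t$ large. By (1.3) and Lemma 2.1, $f_0\asymp1$ and $\mathcal Lf_0\ge\lambda^*f_0/2$.

When $0<N\le\lambda^*/4c$, the drift of $\langle Z,f_0\rangle$ is at least $\lambda^*\langle Z,f_0\rangle/4\ge\kappa/K$. Its jumps are $O(1/K)$ and occur at rate $O(KN)$. Hence $e^{-\kappa K\langle Z,f_0\rangle}$ is a supermartingale in this region, for small $\kappa$. When $N\ge C_0/2$, the drift of $1/N$ is at least $c-\|B\|_\infty/N\ge c/2$. Optional stopping gives (i).

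Starting from $\mathcal U_0$, the barrier argument for $N$ and for $\langle Z,f_0\rangle$ gives $\kappa\le N_t\le C_0$ up to time $K^{\alpha+1}$. Cover $\mathcal S$ by finitely many non-empty open sets $O_i$ of diameter less than $\epsilon_0$. By (3.2) and Lemma 2.1(iv), each $Z_t(O_i\times[a_0,\infty))$ is bounded below for $t\ge L_0$. By (A2), so is $b_t$.

For a pure sequence, the large population limit (1.1) keeps $Z$ near $\bar n_z$ on $[0,L_0]$. It then suffices to take $\kappa_0<\min_{z,y}\beta(z)g_z(y)$. ∎

Note that $N\asymp1$ on $\mathcal U$.

We now record the effect of ageing, deaths and clonal births on two weights. We call this part of the drift the *clonal drift*; mutant births will be counted separately. Let $G,G'$ be disjoint subsets of $\{\lambda>0\}$, and put $u=w_t(G)$, $w=w_t(G')$. Define the current averages $\tilde s,\tilde V$ over $G$ by
$$\tilde su=\langle Z,K\ell\phi\mathbf 1_G\rangle,\qquad\tilde Vu=\langle Z,(\Gamma+(cN-\lambda^*)\phi^2)\mathbf 1_G\rangle,$$
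and $\tilde s',\tilde V'$ likewise over $G'$. On $\mathcal U$ we have $\tilde V\asymp\tilde V'\asymp1$.

Let $F(w,u)$ be smooth with $F(0,u)=0$. By (1.3) and Taylor's formula, its clonal drift is
$$(\lambda^*-cN)(wF_w+uF_u)+\frac1K\tilde{\mathcal D}F+O\Big(\frac w{K^2}\Big),\tag{3.3}$$
where
$$\tilde{\mathcal D}F=-\tilde s'wF_w-\tilde suF_u+\tfrac12\tilde V'wF_{ww}+\tfrac12\tilde VuF_{uu}.$$
The remainder contains the factor $w$ because events in $G'$ occur at rate $O(Kw)$, and all the $u$-derivatives of $F$ are $O(w)$.

We apply (3.3) to functions of $\rho=w/u$ or of $\xi=w/(w+u)$, with the denominator bounded below. The first term then vanishes, and
$$\tilde{\mathcal D}H(\rho)=\rho H'\Big(\tilde s-\tilde s'+\frac{\tilde V}u\Big)+\frac{\rho H''}{2u}(\tilde V'+\tilde V\rho),\tag{3.4}$$
$$\tilde{\mathcal D}h(\xi)=\xi(1-\xi)\Big[(\tilde s-\tilde s')h'+\frac{2(\tilde V-\tilde V')h'+(\tilde V'(1-\xi)+\tilde V\xi)h''}{2(w+u)}\Big].\tag{3.5}$$

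### 3.2 The Cloud of Mutants

As long as the traits of lag $O(1/K)$ have a macroscopic weight, they determine the rest of the population.

**Proposition 3.3.** *Fix $A,\bar t,\theta,\eta>0$. Let $G$ be either $E_A$ or a single trait in $E_A$, and put $u_t=w_t(G)$. Suppose that $Z_0\in\mathcal U$ and $u_0>\theta$. Let $\tau$ be the first time at which $u_t\le\theta$ or $Z_t\notin\mathcal U$.*

*For $A'$ large enough, and then $K$ large enough, the following hold with probability at least $1-\eta$. We write $Y_t=w_t(E_{A'})$.*

*(a) For $t\le\tau\wedge\bar tT_K$, with an absolute constant $C_1$,*
$$\frac1{u_t}\le C_1\Big(\frac1{u_0}+\sup_{t'\le t}\frac{Y_{t'}}{u_{t'}}\Big).$$

*(b) For $2K\le t\le\tau\wedge\bar tT_K$,*
$$|Y_t-1|+\Big\|Z_t-\sum_{x\in E_{A'}}w_t(x)\,\bar n_x\Big\|\le\eta .$$

*Proof.* All processes are stopped at $\tau\wedge\bar tT_K$. Let $\eta'\in(0,1/2)$ and $\ell_1\in(0,\lambda^*/2)$ be small.

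**Step 1: intermediate lags.** Cover $\{A'/K<\ell\le\ell_1\}$ by the shells $I=\{\epsilon<\ell\le2\epsilon\}$, where $\epsilon\le\ell_1$ and $\sigma=K\epsilon$ runs through $A',2A',4A',\dots$

Let $\rho_t=w_t(I)/u_t$. By (3.4), if $A'$ is large, its drift is at most $-\epsilon\rho/2+C|I|$. Its jumps are $O(1/K)$, and its predictable quadratic variation grows at rate at most $C(\rho+|I|)/K$.

Put $U_t=\rho_t-\rho_0e^{-\epsilon t/4}$. For a small $\kappa$, independent of the shell, the drift of $e^{\kappa\sigma U}$ is at most
$$\kappa\sigma e^{\kappa\sigma U}\big(-\epsilon U/4+C'|I|\big).$$
The bracket is non-positive when $U\ge U^*:=4C'|I|/\epsilon$. It is always at most $C'|I|+\frac\epsilon4\rho_0e^{-\epsilon t/4}$. Thus $e^{\kappa\sigma(U-U^*)}$ starts below $1$, and its drift is at most
$$\kappa\sigma\big(C'|I|+\tfrac\epsilon4\rho_0e^{-\epsilon t/4}\big).$$
Potter's bound [3, Theorem 1.5.6] gives $T_K|I|\le v(2\sigma/K)/v(1/K)\le C\sigma^{\alpha+1}$. By the maximal inequality,
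$$\mathbb P\Big(\sup_tU_t\ge U^*+\sigma^{-1/2}\Big)\le C\sigma^{\alpha+2}e^{-\kappa\sqrt\sigma}.$$

The sum of these probabilities over the shells is small when $A'$ is large. The sum of the thresholds is at most
$$C\int_{\{\ell\le2\ell_1\}}\frac{dx}{\ell}+\frac{C}{\sqrt{A'}}.$$
Hence, for $\ell_1$ small and $A'$ large, with probability at least $1-\eta/2$,
$$\frac{w_t(\{A'/K<\ell\le\ell_1\})}{u_t}\le\frac{C_2}{u_0}\,e^{-A't/4K}+\eta'\quad\text{for all }t,\tag{3.6}$$
where $C_2$ is absolute. Increasing $A'$, we may assume that the right side is at most $2\eta'$ for $t\ge K$.

**Step 2: proof of (a).** Let $\gamma(x)$ be bounded and vanish outside $E_{A'}$. Then $(\mathcal L-\lambda^*)(\phi\gamma)\to0$ uniformly, so
$$P_{L'}(\phi\gamma)=\phi\gamma+o(1)\quad\text{for bounded }L'.\tag{3.7}$$
Apply (3.2) to $f$ and to $\phi\mathbf 1_G$, and divide. For fixed $L$, with probability tending to $1$,
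$$\frac{\langle Z_{t+L'},f\rangle}{u_{t+L'}}=\frac{\langle Z_t,P_{L'}f\rangle}{u_t}+o(1),\tag{3.8}$$
uniformly in $t$ and $L'\le L$.

Choose $L$ such that $P_L1\le\eta'$ on $\{\ell>\ell_1\}$. By Lemma 2.1(i), with an absolute $C$, we have $N_t/u_t\le C/u_0$ for $t\le L$, and
$$\frac{N_{t+L}}{u_{t+L}}\le\frac12\,\frac{N_t}{u_t}+C\,\frac{w_t(\{\ell\le\ell_1\})}{u_t}+o(1).$$
Iterating this inequality, and using (3.6) and $N\asymp1$, gives (a).

**Step 3: proof of (b).** Let $f$ be bounded and Lipschitz, and put
$$\tilde f(x,a)=f(x,a)-\phi(x,a)\langle\bar n_x,f\rangle\mathbf 1_{E_{A'}}(x).$$
The set $E_{A'}$ shrinks to $\Sigma$. By Lemma 2.1(i)–(ii), (3.7) and uniform continuity in $x$, we can take $L$ and then $K$ so large that $|P_L\tilde f|\le C\eta'$ on $E_{A'}$ and on $\{\ell>\ell_1\}$. Elsewhere $|P_L\tilde f|\le C$. So (3.6) and (3.8) give $|\langle Z_t,\tilde f\rangle|\le C\eta'$ for $t\ge K+L$.

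The family $(\bar n_x)_{x\in\mathcal S}$ is compact. Finitely many test functions therefore control the norm in (b) to any given accuracy, and this norm is arbitrarily small when $\eta'$ is small.

The choice $f=1$ gives $cN_t=\lambda^*Y_t+O(\eta')$. Hence the drift of $Y$ is $\lambda^*Y(1-Y)+O(\eta')$. Since $Y\ge u\ge\theta/2$, the barrier argument makes $|Y-1|$ arbitrarily small after a further bounded time. ∎

### 3.3 One Substitution

**Proposition 3.4.** *Let the initial states be pure with label $(z,s)$, and let $t_K/T_K\to t\in(0,\infty)$. Let $\tau_1$ be the first jump time of $(X,S)$ started from $(z,s)$. There are stopping times $\tau_K$ such that:*

*(i) $(\tau_K/T_K,\Theta_{\tau_K})$ converges in law to $\big(\tau_1,(\bar n_{X_{\tau_1}},S_{\tau_1},1)\big)$;*

*(ii) on the event $\{\tau_K>t_K\}$, $\Theta_{t_K}\to(\bar n_z,s,1)$ in probability.*

*Proof.* Call the initial leader $x_0$ the *resident*, and put $u_t=w_t(x_0)$. Fix a small $\theta<1/(3C_1)$ and a horizon $\bar t$. Let $\tau$ be as in Proposition 3.3 with $G=\{x_0\}$, and put $\bar\tau=\tau\wedge\bar tT_K$. By Lemma 3.2, the probability of leaving $\mathcal U$ before $\bar tT_K$ tends to $0$.

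**Step 1: challengers come one at a time.** Fix $A>s$. For a clone $x\in E_A\setminus\{x_0\}$, put $\rho_x=w_t(x)/u_t$. The sum of the $\rho_x$ is bounded up to time $\tau$.

Let $H(\rho)=1-e^{-M\rho}$. By (3.4), for large $K$, the drift of $H(\rho_x)$ is at most
$$K^{-1}(C-\kappa M)\,\rho_xH'(\rho_x).$$
For $x\ne x'$, the processes $H(\rho_x)$ and $H(\rho_{x'})$ jump together only at events of the resident. Their covariation rate is at most
$$\frac CK\,\rho_xH'(\rho_x)\,\rho_{x'}H'(\rho_{x'})\le\frac CK\,\rho_xH'(\rho_x)\,H(\rho_{x'}).$$
The constants in these two bounds do not depend on $M$. We fix $M$ large and set
$$W_1^A=\sum_xH(\rho_x),\qquad W_2^A=\sum_{x\ne x'}H(\rho_x)H(\rho_{x'}).$$
These sums are comparable to $\sum\rho_x$ and to $\sum_{x\ne x'}\rho_x\rho_{x'}$. New clones appear in $E_A$ at rate $O(K/T_K)$, each with weight $O(1/K)$. Therefore, before $\tau$,
$$\operatorname{drift}W_1^A\le-\frac\kappa KW_1^A+\frac C{T_K},\qquad\operatorname{drift}W_2^A\le-\frac\kappa KW_2^A+\frac{C}{T_K}W_1^A .$$
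By purity, both sums are initially $o(1)$. Since $K=o(T_K)$, we obtain, for each fixed $A$,
$$\sup_{t'}\mathbb E[W_1^A(t');\,t'<\tau]\to0,\qquad\mathbb E\int_0^{\bar\tau}W_1^A\le CK,\tag{3.9}$$
$$\mathbb EW_2^A(\bar\tau)\to0,\qquad\mathbb E\int_0^{\bar\tau}W_2^A=o(K).\tag{3.10}$$
The maximal inequality also gives $\sup_{[0,\,2K\wedge\tau]}W_1^A\to0$ in probability.

We combine these facts, taken at the level $A'$, with Proposition 3.3, in which $\eta$ is arbitrary. There are three consequences.

First, by (a) and the choice of $\theta$, $\mathbb P(\tau>2K)\to1$.

Second, by (b) and (3.9) with $\bar t>t$, assertion (ii) holds for $\tau$.

Third, consider the event $\{\tau\le\bar tT_K\}$, outside an event of probability $\eta+o(1)$. Then $u_\tau=\theta+o(1)$ and $|Y_\tau-1|\le\eta$. We use (3.10) and the inequality
$$\Big(\sum\rho_x\Big)\Big(\sum\rho_x-\max\rho_x\Big)\le\sum_{x\ne x'}\rho_x\rho_{x'}.$$
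They show that one clone carries all the non-resident weight of $E_{A'}$, up to $o(1)$. For small $\theta$ and $\eta$ this clone is the leader, by (b) and the comment after Definition 1.5. Thus
$$\hat x_\tau\in E_{A'},\qquad|w_\tau(\hat x_\tau)-(1-\theta)|\le\eta+o(1),\qquad\|Z_\tau-\bar n_{\hat x_\tau}\|\le C(\theta+\eta),\tag{3.11}$$
with $C$ absolute.

**Step 2: an almost harmonic function.** Let $x\in E_A\setminus\{x_0\}$. In this step, $s,V,s',V'$ stand for $K\ell(x_0),V(x_0),K\ell(x),V(x)$. Let $h_x$ solve
$$(V'(1-\xi)+V\xi)\,h''+2(s-s'+V-V')\,h'=0,\qquad h(0)=0,\quad h(1-\theta)=1.\tag{3.12}$$
Put $w=w_t(x)$ and $F(w,u)=h_x(w/(w+u))$.

The variances $\tilde V,\tilde V'$ in (3.3) depend on the current ages. We average them with a corrector. Define
$$\chi(x,a)=\frac1{R^x(a)}\int_a^\infty\big(\Gamma(x,a')-V(x)\phi(x,a')\big)R^x(a')\,da' .$$
This function is bounded. By (1.3) and the definition of $V$, it satisfies $\chi(x,0)=0$. Hence
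$$\mathcal L^0\chi=\lambda(x)\chi-(\Gamma-V(x)\phi).$$
Set
$$F_x=F+\frac1{2K}\Big(\langle Z,\chi\mathbf 1_{\{x\}}\rangle F_{ww}+\langle Z,\chi\mathbf 1_{\{x_0\}}\rangle F_{uu}\Big).$$
The added term is $O(w/K)$. By a first-order Taylor expansion, its drift is
$$-\frac1{2K}\Big((\tilde V'-V')wF_{ww}+(\tilde V-V)uF_{uu}\Big)+O\Big(\frac wK\big(|\lambda^*-cN|+K^{-1}\big)\Big).$$
It thus replaces $\tilde V,\tilde V'$ by $V,V'$ in (3.5). After this replacement, (3.12) reduces (3.5) to
$$\xi(1-\xi)(s-s')h_x'(\xi)\Big(1-\frac1{w+u}\Big).$$
We conclude that
$$|\operatorname{drift}F_x|\le\frac{Cw}K\Big(|\lambda^*-cN|+|1-u-w|+\frac1K\Big).\tag{3.13}$$

If $V\ne V'$, equation (3.12) gives
$$\frac{h'(\xi)}{h'(0)}=\Big(1+\frac{V-V'}{V'}\,\xi\Big)^{-1-\Delta/(V-V')}.$$
Integrating over $[0,1]$ gives $h'(0)/h(1)=\Pi$. By continuity, this also holds when $V=V'$.

Let $q^\theta$ be the measure obtained from $q(z,s;\cdot)$ by replacing $\Pi$ with $h'(0)$. For large $s'$ we have $h'(\xi)\ge h'(0)e^{\kappa s'\xi}$. So $h'(0)\le Ce^{-\kappa s'/4}$, uniformly in $\theta\le1/2$. It follows that $q^\theta$ is finite, and that $q^\theta\to q(z,s;\cdot)$ in total variation as $\theta\to0$.

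**Step 3: the law of the substitution.** Let $\psi$ be continuous on $\mathcal S\times\mathbb R_+$, with support in $\mathcal S\times[0,A]$. Put
$$\Psi=\sum_{x\in E_A\setminus\{x_0\}}\psi(x,K\ell(x))\,F_x .$$
Then $|\Psi|\le CW_1^A\le C$. Fix $\eta$, take $A'\ge A$ as in Proposition 3.3, and stop $\Psi$ at $\bar\tau$ or at the first failure of (b). In this step, constants do not depend on $\eta$ or $A'$ unless indicated.

The drift of $\Psi$ has two parts. The first comes from the existing clones. By (3.13) and (b), after time $2K$ its absolute value is at most
$$K^{-1}\big(C\eta W_1^A+C_{A'}W_2^{A'}\big).$$
Before time $2K$ it is at most $CW_1^A/K$. By (3.9) and (3.10), its expected integral is $O(\eta)+o(1)$.

The second part comes from new mutants. It equals
$$\int_{E_A}\psi(x,K\ell(x))\Big(\frac{h_x'(0)\,\phi(x,0)}{u}+O(K^{-1})\Big)b(x)\,dx,$$
and it is always $O(1/T_K)$. After time $2K$, (b) shows that
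$$|u-1|+\|b-\beta(z)g_z\|_\infty\le C\eta+C_{A'}W_1^{A'}+o(1).$$
By Assumption 1.3 and (3.9), its expected integral is
$$\langle q^\theta,\psi\rangle\,\mathbb E[\bar\tau/T_K]+O(\eta)+o(1).$$

We now evaluate $\Psi$ at both ends. Initially $\Psi=o(1)$. On $\{\tau>\bar tT_K\}$, the value at $\bar\tau$ tends to $0$ in mean, by (3.9). On $\{\tau\le\bar tT_K\}$ we use (3.11) and $h_x(1-\theta)=1$. Outside the exceptional event, they give
$$\Psi_\tau=\psi(\hat x_\tau,K\ell(\hat x_\tau))+O(\eta)+o(1).$$
Since $\Psi$ is bounded, the exceptional event contributes $O(\eta)+o(1)$. As $\eta$ is arbitrary, optional stopping yields
$$\mathbb E\big[\psi(\hat x_\tau,K\ell(\hat x_\tau));\,\tau\le\bar tT_K\big]-\langle q^\theta,\psi\rangle\,\mathbb E\big[(\tau/T_K)\wedge\bar t\,\big]\longrightarrow0 .$$

Let $(\mathsf t,\mathsf x,\mathsf s)$ be a limit in law of $(\tau/T_K,\hat x_\tau,K\ell(\hat x_\tau))$ in $[0,\infty]\times\mathcal S\times[0,\infty]$. By (3.11), $\mathsf s<\infty$ almost surely on $\{\mathsf t<\infty\}$. We obtain, for all $\bar t$,
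$$\mathbb P\big(\mathsf t\le\bar t,\ (\mathsf x,\mathsf s)\in\cdot\,\big)=q^\theta(\cdot)\int_0^{\bar t}\mathbb P(\mathsf t>t')\,dt' .$$
Therefore $\mathsf t$ is exponential, with parameter the mass of $q^\theta$. The pair $(\mathsf x,\mathsf s)$ is independent of $\mathsf t$, with law proportional to $q^\theta$.

Finally, let $\theta=\theta_K$ tend to $0$ slowly enough, and let $\tau_K$ be the corresponding time. Assertion (ii) is preserved. Assertion (i) follows from (3.11) and the convergence of $q^\theta$. ∎

### 3.4 Formation of the Condensate

Let $\mathcal P(A,\eta)$ be the set of states which contain a clone $x\in E_A$ with $|w(x)-1|+\|Z-\bar n_x\|\le\eta$.

**Proposition 3.5.** *There is an absolute constant $C$ with the following property. For every large $A$, every $\eta>0$ and all large $K$, the expected time to enter $\mathcal P(A,\eta)$ or leave $\mathcal U$ is at most $CA^{-\alpha}T_K$, from any state in $\mathcal U$.*

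*Proof.* All processes are stopped when $Z$ leaves $\mathcal U$.

**Step 1: a macroscopic weight reaches $E_A$.** Let $A_1$ be large and $\epsilon=A_1/K$. Put
$$\psi=\phi\mathbf 1_{E_{A_1}},\qquad u=\langle Z,\psi\rangle,\qquad F=\langle Z,f_\epsilon\rangle,\qquad\rho=u/F .$$
All the constants in this step are absolute. By Lemma 2.1(iii), $\rho\le C$ and $KF\ge A_1/C$.

Adding or removing an individual changes $\rho$ by
$$\pm\frac{\psi-\rho f_\epsilon}{KF\pm f_\epsilon}=\pm\frac{\psi-\rho f_\epsilon}{KF}+O\Big(\frac{\psi+\rho f_\epsilon}{K^2F^2}\Big).$$
We sum over all events, weighted by their rates. The sum of the $\psi$ is at most $CK(u+v(\epsilon))$. The sum of the $f_\epsilon$ is at most $CK(F+\epsilon)\le CKF$, because $1/\ell$ is integrable. On $\mathcal U$ we also have
$$\langle Z,(\mathcal L-\lambda^*)\psi\rangle\ge-\epsilon u+\kappa v(\epsilon),\qquad\langle Z,(\mathcal L-\lambda^*)f_\epsilon\rangle=\epsilon(F-N).$$
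The competition terms cancel in the first-order part of the drift, and we find
$$\operatorname{drift}\rho\ \ge\ \frac{\epsilon\rho}F\Big(N-2F-\frac C{A_1}\Big)+\frac{v(\epsilon)}F\Big(\kappa-\frac C{A_1}\Big).$$

For large $A_1$, this is at least $v(\epsilon)/C$ as long as $F\le\kappa_1$, a small absolute constant. Since $\rho$ is bounded, the expected time until $F>\kappa_1$ is at most $C/v(\epsilon)\le CA_1^{-\alpha}T_K$.

For any $m\ge1$ we have $F\le Cw(E_{mA_1})+C/m$. Take $A=mA_1$, with $m$ a large absolute constant. Then $F>\kappa_1$ implies $w(E_A)\ge\kappa_2$, with $\kappa_2>0$ absolute.

**Step 2: one clone takes over.** Now put $u=w(E_A)$ and suppose that $u_0\ge\kappa_2$. Let $\theta_1$ and $\theta$ be small absolute constants, chosen below in this order. Let $\eta'>0$ be small. Take $A'>A$ from Proposition 3.3, with $G=E_A$, $\bar t=1$ and accuracy $\eta'$. Put
$$Y=w(E_{A'}),\qquad\xi=u/Y,\qquad\xi_x=w(x)/Y\quad(x\in E_A).$$
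Let $\sigma$ be the first time at which one of the following happens:

* $Z\notin\mathcal U$;
* $u\le\theta$;
* $\xi\le\theta_1$;
* the time is at least $2K$ and $\max_x\xi_x\ge1-\eta'$.

Consider the bounded process $\sum_{x\in E_A}(e^{M\xi_x}-1)$. Mutant births contribute $O(1/T_K)=o(1/K)$ to its drift. By (3.5), for $M$ large in terms of $A$, its drift is therefore at least
$$\frac1K\sum_{x\in E_A}\xi_x(1-\xi_x)-o(1/K).$$
The sum is at least $\theta_1\eta'$ between the times $2K$ and $\sigma$. Hence $\mathbb E\sigma=O(K)$.

Next, apply (3.5) to $e^{M_0\xi}-1$. The traits in $E_A$ have smaller lags than those in $E_{A'}\setminus E_A$, so the selection term is non-negative. An *absolute* constant $M_0$ therefore makes the drift at least $-o(1/K)$. The initial value $\xi_0$ is bounded below by an absolute constant. By optional stopping, there are absolute constants $\theta_1,\kappa_3>0$ such that
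$$\mathbb P(\xi_\sigma>\theta_1)\ge2\kappa_3\quad\text{for large }K.$$

Choose $\theta<\kappa_2$ with $1/\theta>C_1(1/\kappa_2+2/\theta_1)$. Outside an event of probability $\eta'+o(1)$, the conclusions of Proposition 3.3 hold up to time $\sigma$. Then (a) excludes $u_\sigma\le\theta$. If moreover $\xi_\sigma>\theta_1$ and $Z_\sigma\in\mathcal U$, then (b) shows that $Z_\sigma\in\mathcal P(A,\eta)$, provided $\eta'$ is small.

The two steps thus form a trial of expected duration at most $CA^{-\alpha}T_K+O(K)$. With probability at least $\kappa_3$, it ends in $\mathcal P(A,\eta)$ or outside $\mathcal U$. We repeat it, using the strong Markov property, and recall that $K=o(T_K)$. ∎

## 4. Proof of the Main Results

*Proof of Lemma 1.4.* We have $\beta(z)g_z(z')\phi(z',0)\asymp1$. By (1.5), $\Pi\asymp1+s-s'$ for $s'\le s$, and $\Pi\le Ce^{-\kappa(s'-s)}$ for $s'\ge s$. So the total jump rate is locally bounded, and
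$$\int(s'-s)\,q(z,s;dz',ds')\le C(1+s)^{\alpha-1}-\kappa s^{\alpha+2}\le C' .$$
This excludes explosion and gives $\mathbb ES_t\le s+C't$.

For $s'\le1$, the factor $\Pi$ is bounded below, uniformly in $s$. Hence $q(z,s;\cdot)$ dominates a fixed non-zero measure. Two copies of the process can then be made to coalesce at a constant rate, which proves the remaining claims. ∎

*Proof of Theorem 1.6.* (i) Let $\Phi$ be a continuous function with values in $[0,1]$. We claim that for every $n$, every pure sequence with label $(z,s)$, and all times with $t_K/T_K\to t>0$,
$$\liminf_K\mathbb E\,\Phi(\Theta_{t_K})\ge\mathbb E_{(z,s)}\big[\Phi(\bar n_{X_t},S_t,1);\text{ at most $n$ jumps in }[0,t]\big].$$
For $n=0$, this follows from Proposition 3.4.

For the induction step, we split the expectation according to whether $\tau_K>t_K$. The first part converges, by Proposition 3.4. For the second part we use the strong Markov property at $\tau_K$. By Skorokhod's representation, we may assume that the states at time $\tau_K$ almost surely form a pure sequence, and that $\tau_K/T_K\to\tau_1\ne t$. The induction hypothesis and Fatou's lemma give the claim.

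Let $n\to\infty$, using non-explosion, and apply the result to both $\Phi$ and $1-\Phi$. This proves the convergence of $\Theta_{t_K}$ for all pure sequences and all such times. The limit is carried by the triples $(\bar n_{z'},s',1)$. The Markov property therefore extends the convergence to finite-dimensional distributions.

(ii) We prove the statement for *arbitrary* non-empty initial states, conditionally on $Z_\zeta\ne0$. By Lemma 3.2(i), the probability of this event is bounded below, and it tends to $1$ under the hypothesis of (ii). By the same lemma, $\zeta/T_K\to0$ in probability, and $Z$ stays in $\mathcal U$ during $[\zeta+L_0,K^{\alpha+1}]$ with conditional probability tending to $1$.

Fix $t>0$ and a large $A$, and let $\eta_K\to0$ slowly. By Proposition 3.5, the process enters $\mathcal P(A,\eta_K)$ before time $tT_K/2$ with probability at least $1-CA^{-\alpha}/t-o(1)$. Every sequence of states in $\mathcal P(A,\eta_K)$ has a pure subsequence. We restart the process at the entrance time and apply the convergence proved in (i). Since $A$ is arbitrary, the laws of $\Theta_{tT_K}$ are tight, and their limit points are carried by the triples $(\bar n_z,s,1)$.

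Extract a subsequence along which $\Theta_{T_K/n}$ converges in law for every $n\ge1$. The Markov property at these times, together with (i), gives (1.6). ∎

*Proof of Theorem 1.7.* Let $\Phi$ be continuous with values in $[0,1]$, and put $\bar\Phi=\int\Phi(\bar n_z,s,1)\,\pi(dz,ds)$. Fix $L>1$.

By Lemma 3.2, the events $\{Z_{LT_K}\ne0\}$ and $\{Z_\zeta\ne0\}$ differ by an event of vanishing probability, and their probabilities are bounded below. Both facts hold uniformly over non-empty initial states $\mu$. The previous proof applies to any sequence of such states. Together with Lemma 1.4, used between the times $1$ and $L$, it gives
$$\limsup_K\ \sup_{\mu\ne0}\Big|\mathbb E_\mu\big[\Phi(\Theta_{LT_K})\mid Z_{LT_K}\ne0\big]-\bar\Phi\Big|\le2e^{-\kappa(L-1)}.\tag{4.1}$$

By the Markov property at time $t_K-LT_K$, the law of $\Theta_{t_K}$ given $Z_{t_K}\ne0$ is a mixture of the conditional laws in (4.1). Letting $L\to\infty$ shows that it converges to the law of $(\bar n_X,S,1)$ under $\pi$. Theorem 1.6(i) then gives the finite-dimensional distributions.

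A quasi-stationary distribution is unchanged by the conditioned evolution. The last claim follows by taking it as the initial law. ∎

## 5. Discussion

### 5.1 The results and earlier work

Singular equilibria of selection-mutation models go back to Kingman [16] and were studied by Bürger and Bomze [5] and Coville [11]. Lemma 1.2 adapts their description to the age-structured setting of [22]. For house-of-cards mutations, Cloez and Gabriel [9] prove concentration in Cesàro mean, and Betz, Dereich and Mörters [2] describe the shape of the emerging condensate. Dereich, Mailler and Mörters [12] treat a branching population without competition. These works concern infinite or exponentially growing populations.

Our results concern the regulated finite population, and they neither use nor assert convergence of the solutions of (1.1). When $\Sigma$ has several points, the limits $K\to\infty$ and $t\to\infty$ do not commute. Every mixture of the $\bar n_z$ is stationary for (1.1), whereas only extreme points appear in Theorems 1.6 and 1.7.

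Quasi-stationary distributions were constructed for trait-structured populations in [10]. They were studied at large $K$ in [8], for finitely many types and a unique attracting equilibrium. Theorem 1.7 identifies their limit in the presence of a continuum of equilibria and without a spectral gap.

Substitution processes have been derived from individual-based models by Champagnat [6], by Champagnat and Lambert [7], and, with age structure, by Méléard and Tran [18]. These derivations let the mutation rate vanish, as do the origin-fixation models of population genetics [17, 23]. Here the time scales separate because nearly optimal traits occupy a small volume. Park and Krug [20] found, by non-rigorous methods, a related record-like regime in finite house-of-cards populations. Theorem 1.6 is also an analogue of the metastable motion of the condensate in zero range processes [1], although our proof uses no reversibility and no invariant measure.

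Several ingredients are borrowed. The cancellation of a trait-independent mortality is the device used in [22]. Equation (3.12) is the harmonic equation of Gillespie's diffusion for two types with different variances [14]; see also [21], and [15] for equal variances. The use of reproductive values to define the demographic variance of an age-structured population appears in [13]. The corrector $\chi$ is an instance of the perturbed test function method [19].

### 5.2 Limits and possible extensions

We claim convergence of finite-dimensional distributions only, since sweeps and failed invasions pass through mixed equilibria. For general initial data, Theorem 1.6(ii) identifies the limiting dynamics but not its entrance law at $t=0$. For data sampled from a bounded density, we expect the process to enter from $s=\infty$, but we have not proved it.

The proof uses $\inf\phi>0$, which excludes a post-reproductive stage. It also uses the fact that competition affects all individuals equally. With trait-dependent competition, the ratios of weights would feel the population size at first order, and Proposition 3.3 would require a stability analysis of the nonlinear equation.
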